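\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Dia}{\mathfrak{D}}
\newcommand{\IGam}{\mathrm{I}_{\Gamma}}
\newcommand{\IG}{\mathrm{I}_G}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question*}{Question}

\title{A short classification of groups of $\IGam$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a spherical Artin-Tits group with its divisibility order. Dietzel described the left-ordered groups that are order-isomorphic to $\Gamma$ in terms of skew braces and classified them for irreducible $\Gamma$, which answers a question of Dehornoy et al. We give a short proof of these results. The order automorphisms of $\Gamma$ are obtained from a single inequality, and the classification is read off from an action of $\Gamma$ on a set with one, two or six elements. No structure theory of skew braces is needed.
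\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short route to the answer to the following question, which is the spherical case of a problem raised by Dehornoy et al.\ \cite[Question 38]{DDGKM}.

\begin{question*}
Which groups have the same divisibility order as a given spherical Artin-Tits group $\Gamma$, for instance a braid group?
\end{question*}

Such groups are said to be of \emph{$\IGam$-type}. The model case is $\Gamma=\Z^n$. Here one obtains the groups of $I$-type, which by work of Gateva-Ivanova and Van den Bergh \cite{GV} and of Jespers and Okni\'nski \cite{JO} are regular subgroups of $\Z^n\rtimes\Sym_n$ and encode the finite involutive non-degenerate solutions of the Yang--Baxter equation.

The question was settled by Dietzel \cite[Theorems 3.2, 3.3 and 3.7]{Dietzel}. He showed that the order automorphisms of $\Gamma$ are the products of left translations and diagram automorphisms. From this he deduced a description of the groups of $\IGam$-type by skew braces, and he listed all of them for irreducible $\Gamma$. His proof has two main parts. The first is a theory of rigid and dually rigid lattice-ordered groups: an automorphism that fixes the atoms is shown to fix the positive cone, by induction on the height, and then the whole group, by the dual statement and a shifting argument. The second passes to the quotient of a skew brace by the kernel of its $\lambda$-map, examines the possible quotients, and applies a criterion for right nilpotency from \cite{ST}. We reprove all three theorems and replace both parts by direct arguments.

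In Section~\ref{sec:aut}, we determine the order automorphisms. Such a map permutes the labels of the covering relations that start at an element $g$, and the inequality $gst\leq gs\vee gt$ shows that this permutation is the same at $g$ and at $gs$. Since this is an equality, it propagates downwards as well as upwards, so neither heights nor the dual order are needed. The inequality, in the form of Lemma~\ref{lem:join}, is also the starting point of \cite{Dietzel}. The method of comparing local permutations at adjacent vertices is used by White \cite[Section 3.2]{White} for Cayley graphs of Coxeter groups, in his extension of a theorem of Haglund and Paulin \cite{HP}. Related results concern the weak order of a Coxeter group \cite[Section 3.2]{BB} and the Cayley complexes of two-dimensional Artin groups \cite{Crisp,HH}.

In Section~\ref{sec:class}, the description by skew braces follows by transport of structure; this is an instance of the correspondence of Guarnieri and Vendramin \cite[Theorem 4.2]{GuV}. For the classification, we regard a group of $\IGam$-type as a subgroup of the group of order automorphisms and let $\Gamma$ act on its cosets. The one thing to prove is that this action commutes with the diagram automorphisms. For irreducible $\Gamma$ not of type $D_4$ this is automatic, because there are at most two cosets. In type $D_4$ it is a small exercise in $\Sym_6$.

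The proof relies on two external results, both of which are also used in \cite{Dietzel}: the theorem of Brieskorn and Saito and the list of finite Coxeter groups. The finiteness theorem for general bi-rigid groups \cite[Theorem 2.10]{Dietzel} is a separate result, which we neither use nor reprove.

\section{Preliminaries}\label{sec:prelim}

\subsection{Left-ordered groups}

By a \emph{left-ordered group} we mean a group with a partial order that is preserved by all left translations $l_g\colon x\mapsto gx$. We write $L_G$ for the group of left translations of $G$, and $\Aut(G,\leq)$ for the automorphism group of the ordered \emph{set} $G$. The following notion is taken from \cite{Dietzel}.

\begin{defn}
An \emph{$\IG$-formation} is a pair $(H,\iota)$ consisting of a left-ordered group $H$ and an order isomorphism $\iota\colon H\to G$ with $\iota(e)=e$. Formations $(H,\iota)$ and $(H',\iota')$ are \emph{equivalent} if $\iota'^{-1}\iota$ is a group isomorphism. The formations equivalent to $(G,\id)$ are called \emph{trivial}.
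\end{defn}

\subsection{Spherical Artin-Tits groups}

Let $S$ be a finite set, and let $m_{st}=m_{ts}\geq 2$ be integers, given for all distinct $s,t\in S$. The \emph{Artin-Tits group} $\Gamma$ and the \emph{Artin-Tits monoid} $\Gamma^+$ are both presented by the generators $S$ and the relations
\[
\underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\qquad(s\neq t).
\]
We assume throughout that $\Gamma$ is \emph{spherical}, which means that adding the relations $s^2=e$ yields a finite group.

\begin{thm}[Brieskorn--Saito {\cite[\S5]{BS}}]\label{thm:BS}
The monoid $\Gamma^+$ embeds in $\Gamma$, and $g\leq h\Leftrightarrow g^{-1}h\in\Gamma^+$ defines a left-invariant lattice order on $\Gamma$.
\end{thm}

In particular, two positive words represent the same element of $\Gamma$ only if they are connected by a sequence of defining relations, and the generators are pairwise distinct. Let $\ell\colon\Gamma\to\Z$ be the homomorphism that sends every generator to $1$. It is strictly increasing, so the elements covering $g$ are exactly the $gs$ with $s\in S$.

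The next fact is standard, and it is all we need to know about joins.

\begin{lem}\label{lem:join}
Let $s,t,u\in S$ with $s\neq t$. Then $\ell(s\vee t)=m_{st}$, and $su\leq s\vee t$ holds if and only if $u=t$.
\end{lem}

\begin{proof}
Let $r$ be the element represented by the two alternating words in $s,t$ of length $m_{st}$. The only relation that could apply to a word in $s,t$ is the one for $\{s,t\}$. Hence these two words are the only positive words for $r$, and an element represented by a proper prefix of one of them has no other positive word. As $e\leq s\vee t\leq r$, the element $s\vee t$ is represented by a prefix. It has positive words beginning with $s$ and with $t$, so $s\vee t=r$. Finally, $su\leq r$ says that a positive word for $r$ begins with $su$, that is, $u=t$.
\end{proof}

A permutation $\phi$ of $S$ that preserves the numbers $m_{st}$ extends to a group automorphism $\delta_\phi$ of $\Gamma$, called a \emph{diagram automorphism}. These automorphisms form a group $\Dia$. They preserve $\Gamma^+$, so $\Dia\leq\Aut(\Gamma,\leq)$.

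The \emph{Coxeter graph} has vertex set $S$ and an edge labelled $m_{st}$ whenever $m_{st}\geq 3$. If it is connected, $\Gamma$ is \emph{irreducible}. By the classification of finite Coxeter groups \cite[Chapter 2]{Humphreys}, the irreducible $\Gamma$ with $\Dia\neq 1$ are the following. We write $S=\{\sigma_1,\sigma_2,\ldots\}$, abbreviate $\sigma_i$ to $i$, and indicate only the labels different from $3$.
\begin{center}
\begin{tabular}{l|l}
Type & Coxeter graph\\ \hline
$A_n$ ($n\geq2$) & the path $1,2,\ldots,n$\\
$D_n$ ($n\geq4$) & the path $3,\ldots,n-1$, and a vertex $n$ joined to $1$, $2$ and $3$\\
$E_6$ & the path $1,\ldots,5$, and a vertex $6$ joined to $3$\\
$F_4$ & the path $1,2,3,4$, with label $4$ on the middle edge\\
$I_n$ ($n\geq4$) & the path $1,2$, with label $n$
\end{tabular}
\end{center}
In type $D_4$, the group $\Dia\cong\Sym_3$ permutes $\sigma_1,\sigma_2,\sigma_3$ and fixes $\sigma_4$. In the other listed types, $|\Dia|=2$.

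\subsection{Skew braces}

A \emph{skew brace structure} \cite{GuV} on a group $G$ is a second group law $\circ$ on $G$ such that
\[
g\circ(hk)=(g\circ h)\,g^{-1}\,(g\circ k)\qquad(g,h,k\in G).
\]
(The first law is often written additively.) This identity says precisely that each of the bijections
\[
\lambda_g\colon h\mapsto g^{-1}(g\circ h)
\]
is an automorphism of the original group $G$. In particular $g\circ e=g$, so the two laws have the same neutral element.

\section{Order automorphisms of spherical Artin-Tits groups}\label{sec:aut}

\begin{thm}\label{thm:aut}
Every order automorphism of $\Gamma$ that fixes $e$ is a diagram automorphism. Consequently, $\Aut(\Gamma,\leq)=L_\Gamma\rtimes\Dia$.
\end{thm}

\begin{proof}
Let $\varphi\in\Aut(\Gamma,\leq)$ fix $e$. It maps the covers of $g$ bijectively to the covers of $\varphi(g)$, so for each $g\in\Gamma$ there is a permutation $\pi_g$ of $S$ with
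\[
\varphi(gs)=\varphi(g)\,\pi_g(s)\qquad(s\in S).
\]
Fix $g$ and $s$. For $t\neq s$, Lemma~\ref{lem:join} gives $gst\leq gs\vee gt$. Applying $\varphi$ and cancelling $\varphi(g)$, we get
\[
\pi_g(s)\,\pi_{gs}(t)\leq\pi_g(s)\vee\pi_g(t),
\]
so $\pi_{gs}(t)=\pi_g(t)$ by the same lemma. Two permutations that agree outside one point are equal, whence $\pi_{gs}=\pi_g$. As $S$ generates $\Gamma$ as a group, $\pi_g=\pi$ does not depend on $g$.

Thus $\varphi(gs^{\pm1})=\varphi(g)\pi(s)^{\pm1}$ for all $g$ and $s$, so $\varphi$ is a group automorphism extending $\pi$. It preserves $\ell$ and joins, and therefore the numbers $m_{st}=\ell(s\vee t)$. Hence $\varphi\in\Dia$.

The last assertion follows because $L_\Gamma$ acts regularly on $\Gamma$ and $\delta\, l_g\,\delta^{-1}=l_{\delta(g)}$ for $\delta\in\Dia$.
\end{proof}

\section{Classification of \texorpdfstring{$\IGam$}{I-Gamma}-formations}\label{sec:class}

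\begin{thm}\label{thm:brace}
The equivalence classes of $\IGam$-formations are in bijection with the skew brace structures on $\Gamma$ such that $\lambda_g\in\Dia$ for all $g$. The class of $(H,\iota)$ corresponds to the law
\begin{equation}\label{eq:transport}
g\circ h=\iota\bigl(\iota^{-1}(g)\,\iota^{-1}(h)\bigr),
\end{equation}
and the law $\circ$ corresponds to the class of $((\Gamma,\circ),\id)$, where $(\Gamma,\circ)$ carries the order of $\Gamma$.
\end{thm}

\begin{proof}
By definition, two formations are equivalent exactly when \eqref{eq:transport} assigns the same law to them. The laws that occur are the group laws on $\Gamma$ with neutral element $e$ for which $\leq$ is left-invariant; indeed, such a law comes from $((\Gamma,\circ),\id)$. For such a law, $\lambda_g$ is an order automorphism fixing $e$. By Theorem~\ref{thm:aut} it lies in $\Dia$, and so $\circ$ is a skew brace structure. Conversely, if $\circ$ is a skew brace structure with all $\lambda_g$ in $\Dia$, then $h\mapsto g\circ h=g\lambda_g(h)$ preserves the order.
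\end{proof}

Call a homomorphism $\alpha\colon\Gamma\to\Dia$, $g\mapsto\alpha_g$, \emph{invariant} if $\alpha_{\delta(g)}=\alpha_g$ for all $\delta\in\Dia$ and $g\in\Gamma$. For invariant $\alpha$, let $\Gamma_\alpha$ be the ordered set $\Gamma$ with the operation
\[
g\circ h=g\,\alpha_g(h).
\]
Then $\alpha_{g\circ h}=\alpha_g\alpha_h$, so both $(g\circ h)\circ k$ and $g\circ(h\circ k)$ equal $g\,\alpha_g(h)\,\alpha_g\alpha_h(k)$. Moreover, $e$ is neutral and $\alpha_g^{-1}(g^{-1})$ is a right inverse of $g$. Hence $\circ$ is a skew brace structure with $\lambda=\alpha$, and $(\Gamma_\alpha,\id)$ is a formation. This is the known construction of $\lambda$-homomorphic skew braces \cite{BNY}. We now show that, for irreducible $\Gamma$, there are no other examples.

\begin{pro}\label{pro:hom}
Let $\Gamma$ be irreducible, and let $\circ$ be a skew brace structure on $\Gamma$ with $\lambda_g\in\Dia$ for all $g$. Then $\lambda\colon\Gamma\to\Dia$ is an invariant homomorphism.
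\end{pro}

\begin{proof}
Put $E=L_\Gamma\rtimes\Dia$ and write $g$ for $l_g$, so that $\delta g\delta^{-1}=\delta(g)$ in $E$. The left translations of $(\Gamma,\circ)$ form a subgroup
\[
H=\{g\lambda_g: g\in\Gamma\}\leq E
\]
that acts regularly on $\Gamma$. As $\Dia$ is the stabilizer of $e$, we have $E=\Dia H$ and $\Dia\cap H=1$. In other words, $\Dia$ acts regularly on the set of cosets $\Omega=E/H$. Also, $g\lambda_g\in H$ gives
\begin{equation}\label{eq:coset}
g^{-1}H=\lambda_gH\qquad(g\in\Gamma).
\end{equation}

We claim that \emph{the actions of $\Gamma$ and $\Dia$ on $\Omega$ commute}. Granting this, \eqref{eq:coset} yields
\begin{align*}
\lambda_{gh}H&=h^{-1}g^{-1}H=h^{-1}\lambda_gH=\lambda_gh^{-1}H=\lambda_g\lambda_hH,\\
\lambda_{\delta(g)}H&=\delta g^{-1}\delta^{-1}H=g^{-1}H=\lambda_gH,
\end{align*}
and the proposition follows because $\Dia$ acts freely on $\Omega$.

If $|\Dia|\leq2$, the claim holds because the symmetric group of $\Omega$ is abelian. This leaves type $D_4$, where $|\Omega|=6$. Let $x_i$ be the permutation of $\Omega$ induced by $\sigma_i$. Conjugation by $\Dia$ fixes $x_4$ and permutes $x_1,x_2,x_3$ according to their indices, so it suffices to prove that $x_1=x_2=x_3$.

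Let $\gamma\in\Dia$ satisfy $x_4(H)=\gamma H$. Then $x_4(\delta H)=\delta\gamma H$ for all $\delta\in\Dia$, so every cycle of $x_4$ has length $k$, where $k\in\{1,2,3\}$ is the order of $\gamma$. The same holds for $x_1,x_2,x_3$, which are conjugate to $x_4$ by the relations $x_ix_4x_i=x_4x_ix_4$. Thus $X=\langle x_1,x_2,x_3\rangle$ is an abelian group of exponent $k$ that is normalized by $\Dia$. If $k=1$, we are done.

If $k=2$, note that $\Dia$ permutes the orbits of $X$ transitively. Their common size is a power of $2$ dividing $6$, hence at most $2$. As $x_1,x_2,x_3$ have no fixed points, each of them swaps the two points of every orbit, so they are equal.

If $k=3$, let $y$ be the permutation induced by an element of order $3$ in $\Dia$. Then $X\langle y\rangle$ is a $3$-subgroup of $\Sym_6$, so it has order at most $9$ and is abelian. Conjugation by $y$ therefore fixes each of $x_1,x_2,x_3$. It also permutes them cyclically, so they are equal.
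\end{proof}

\begin{thm}\label{thm:class}
Let $\Gamma$ be an irreducible spherical Artin-Tits group. Every $\IGam$-formation is equivalent to $(\Gamma_\alpha,\id)$ for exactly one invariant homomorphism $\alpha\colon\Gamma\to\Dia$, and it is trivial if and only if $\alpha$ is. The non-trivial invariant homomorphisms are precisely the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|c}
Type & $\alpha$ & Number\\ \hline
$A_n$ $(n\geq2)$ & all $\sigma_i\mapsto\delta_{(1\ n)(2\ n-1)\cdots}$ & $1$\\
$D_4$ & all $\sigma_i\mapsto\delta_\phi$, where $\id\neq\phi\in\Sym_3$ & $5$\\
$D_4$ & $\sigma_1,\sigma_2,\sigma_3\mapsto\delta_{(a\ b)}$ and $\sigma_4\mapsto\delta_{(b\ c)}$, where $\{a,b,c\}=\{1,2,3\}$ & $6$\\
$D_n$ $(n\geq5)$ & all $\sigma_i\mapsto\delta_{(1\ 2)}$ & $1$\\
$E_6$ & all $\sigma_i\mapsto\delta_{(1\ 5)(2\ 4)}$ & $1$\\
$F_4$ & all $\sigma_i\mapsto\delta_{(1\ 4)(2\ 3)}$ & $1$\\
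$I_n$ $(n\geq4)$ & all $\sigma_i\mapsto\delta_{(1\ 2)}$ & $1$
\end{tabular}
\end{center}
In particular, the braid group on $n\geq3$ strands has exactly one non-trivial formation, up to equivalence.
\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:brace} and Proposition~\ref{pro:hom}, since $\alpha$ is the $\lambda$-map of $\Gamma_\alpha$. An invariant homomorphism is the same as a map $S\to\Dia$ that respects the defining relations and is constant on the orbits of $\Dia$. All constant maps qualify, and if $\Dia=1$ there is only the trivial one. Note that \emph{commuting} elements with $xyx=yxy$ are equal.

Suppose that $|\Dia|=2$. Then $\alpha$ takes the same value on the two ends of any edge labelled $3$. The only other edges are the middle edge of $F_4$ and the edge of $I_n$, and in both cases the two ends lie in one orbit. As the graph is connected, $\alpha$ is constant on $S$.

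In type $D_4$, we have to choose a common image $x$ of $\sigma_1,\sigma_2,\sigma_3$ and an image $y$ of $\sigma_4$, subject only to $xyx=yxy$. Either $x=y$, or $x$ and $y$ are conjugate and do not commute. In $\Sym_3$, the latter means that they are distinct transpositions, and any two such satisfy the relation.
\end{proof}

\begin{rem}
Our table agrees with that of \cite[Theorem 3.7]{Dietzel}, except that the first row there begins at $A_3$. The type $A_2$ has to be included, in accordance with the statement on braid groups in the introduction of that paper.
\end{rem}

\begin{rem}
In \cite{Dietzel}, the kernel of $\lambda$ is treated as an ideal in order to form a quotient. For general skew braces, this kernel need not be normal with respect to the first group law. For example, factor $\Sym_3=AB$ with $|A|=2$ and $|B|=3$, and put $(ab)\circ x=axb$. Then $\lambda_{ab}(x)=b^{-1}xb$, and the kernel is $A$. So in type $D_4$, where the index can exceed $2$, normality requires an argument. Our proof does not assume it, and it follows from Proposition~\ref{pro:hom}.
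\end{rem}

\begin{rem}
Theorems~\ref{thm:aut} and~\ref{thm:brace} hold for every Artin-Tits group of finite rank in which all $m_{st}$ are finite. Their proofs use Theorem~\ref{thm:BS} only for the embedding $\Gamma^+\subseteq\Gamma$ and for the existence of the joins $s\vee t$. The embedding holds for all Artin-Tits groups by a theorem of Paris \cite{Paris}. The joins exist because two elements of $\Gamma^+$ with a common right multiple have a least one \cite[\S4]{BS}.
\end{rem}

\end{document}
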